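\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\title[Density of $\Delta$-convex functions]
{Density of $\Delta$-convex functions characterizes the subspaces of
Hilbert generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Banach spaces on which every Lipschitz function can be
approximated, uniformly on bounded sets, by differences of continuous convex
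functions. They are the subspaces of Hilbert generated spaces, that is, the
spaces with an equivalent uniformly G\^ateaux smooth norm. On these spaces,
which include all separable ones, an explicit formula gives uniform
approximation on the whole space. This removes the boundedness requirement on
the convex parts from Cepedello Boiso's characterization of superreflexivity
and identifies the larger class that results.
\end{abstract}

\maketitle

\section{Introduction and Notations}

By a \emph{$\Delta$-convex} function on a real Banach space $X$ we mean a
function $c-d$, where $c$ and $d$ are continuous and convex. Cepedello Boiso
\cite[Theorem 0]{C} proved that superreflexivity is exactly the condition under
which all Lipschitz functions are limits, uniformly on bounded sets, of such
differences \emph{with $c$ and $d$ bounded on bounded sets}. Raja \cite{R}
localized this result: a Lipschitz function on a bounded closed convex set is a
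uniform limit of differences of Lipschitz convex functions if and only if it is
finitely dentable. Garc\'{\i}a-Lirola and Raja \cite{GaR} extended this to
uniformly continuous functions, and Grelier and Raja \cite{GR1} made it
quantitative.

In all these results the convex parts are bounded on bounded sets. In infinite
dimensions this is a real restriction, and the necessity of superreflexivity in
\cite{C} is obtained by contradicting it. We solve the approximation problem for
the full class of $\Delta$-convex functions. Recall that a Banach space $Z$ is
\emph{Hilbert generated} if some bounded operator from a Hilbert space into $Z$
has dense range.

\begin{theorem}\label{main}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is a subspace of a Hilbert generated space.
\item[(ii)] For every $\eps>0$ there is one continuous convex function $c$ on
$X$ such that each $1$-Lipschitz function $f$ satisfies
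$\sup_X|f-(c-d)|\le\eps$ for some continuous convex $d$.
\item[(iii)] Every uniformly continuous function on $X$ is a uniform limit on
$X$ of $\Delta$-convex functions.
\item[(iv)] Every Lipschitz function on $X$ is a limit of $\Delta$-convex
functions, uniformly on bounded sets.
\item[(v)] For every Lipschitz function $f$ on $X$ and every $\eps>0$ there are
convex functions $c,d:B_X\to\mathbb R$, with $c$ bounded below, such that
$\sup_{B_X}|f-(c-d)|\le\eps$.
\end{enumerate}
\end{theorem}

Thus uniform approximation on the whole space, obtained in \cite{C} for
superreflexive spaces, holds on every separable space, on every $c_0(I)$, and on
$L_1(\mu)$ for finite $\mu$. On the other hand it fails on some reflexive
spaces. The theorem has no restriction on the density of $X$ and uses no
additional set-theoretic axiom.

The implication (i)$\Rightarrow$(ii) is short and is proved in Section 1. Most of
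the paper is devoted to (v)$\Rightarrow$(i). The closest earlier result in that
direction is due to Grelier and Raja \cite{GR2}: (i) holds if and only if, for
every $\eps>0$, the ball is a countable union of sets whose measure of super weak
noncompactness is below $\eps$. The sublevel sets of $c$ in (v) do give a
countable cover of the ball. The difficulty is that this cover depends on $f$, so
we must build $f$ without knowing on which sets $c$ will be bounded. We do this
with a colouring theorem of Todor\v cevi\'c.

We now fix the notation and state the known results that we use. Subspaces of
Banach spaces are closed, $B_X$ is the closed unit ball, and $B_{X^*}$ carries
the weak$^*$ topology. We write $\HH$ for the class of spaces satisfying (i). We
call a set $\Gamma\subset B_X$ \emph{thin} if for every $\eps>0$ it can be written
as $\bigcup_{m\in\mathbb N}\Gamma^{m}$ with
\[
\big|\{\gamma\in\Gamma^{m}:|x^*(\gamma)|>\eps\}\big|\le m
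\qquad(x^*\in B_{X^*},\ m\in\mathbb N).
\]
Since we may renumber the pieces and insert empty ones, any finite bound
depending only on the piece would do in place of $m$. A countable union of thin
sets is thin. A thin subset of a subspace is thin in $X$. Each functional vanishes
at all but countably many points of a thin set.

A topological space is \emph{countably tight} if every point in the closure of a
set is in the closure of a countable subset of that set. Weakly compact subsets of
Banach spaces have this property.

\begin{fact}[\cite{BRW}, \cite{FGZ}, \cite{FGMZ}; see Ch.~6 of \cite{HMVZ}]
\label{A}
The following are equivalent: $X\in\HH$; $X$ has an equivalent uniformly
G\^ateaux smooth norm; $B_{X^*}$ is uniform Eberlein, i.e.\ homeomorphic to a
weakly compact subset of a Hilbert space; some thin set is linearly dense in $X$.
In particular, $B_{X^*}$ is countably tight when $X\in\HH$.
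\end{fact}

\begin{fact}[Todor\v cevi\'c \cite{T}]\label{B}
If $\mu$ is an infinite regular cardinal, there is a colouring of the pairs of
$\mu^+$ with $\mu^+$ colours such that every subset of cardinality $\mu^+$
contains pairs of all colours.
\end{fact}

\begin{fact}[Arhangel'ski\u{\i} \cite{Ar}]\label{Cfact}
A compact Hausdorff space is countably tight if and only if it contains no free
sequence $(t_\xi)_{\xi<\omega_1}$. Here \emph{free} means that
$\{t_\zeta:\zeta<\xi\}$ and $\{t_\zeta:\zeta\ge\xi\}$ have disjoint closures for
every $\xi$.
\end{fact}

\section{The positive results}

\begin{theorem}\label{pos}
Let $X$ be a subspace of a Banach space $Z$, and let $T:H\to Z$ be an operator
with dense range on a Hilbert space $H$, with $\|T\|\le1$. For $\delta>0$ put
\[
c(x)=\frac1{2\delta}\inf\big\{\|h\|^2:h\in H,\ \|x-Th\|\le\delta\big\}
\qquad(x\in X).
\]
For a $1$-Lipschitz function $f$ on $X$ put
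\[
f_\delta(x)=\inf_{y\in X}
\Big\{f(y)+c(x)+c(y)-2c\Big(\frac{x+y}2\Big)\Big\}.
\]
Then $f-3\delta\le f_\delta\le f$ on $X$. The functions $c$ and $d=c-f_\delta$ are
convex, continuous, and bounded on every ball of radius less than $\delta$.
\end{theorem}

\begin{remark}
The formula for $f_\delta$ is that of \cite[Theorem 1]{C}, with $c$ in place of
$2n\|\cdot\|^2$. The use of functions that are uniformly convex only above a fixed
scale, and the stability of that property under inf-convolution, come from
\cite{GR1}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{pos}]
The function $c$ is nonnegative and convex. Given $x_0\in X$ and $r<\delta$,
choose $h$ with $\|x_0-Th\|\le\delta-r$. Then $c\le\|h\|^2/(2\delta)$ on
$x_0+rB_X$. So $c$ is finite and locally bounded, hence continuous.

Let $x,y\in X$ and $t=\max\{0,\|x-y\|-2\delta\}$. If $\|x-Th\|\le\delta$ and
$\|y-Tk\|\le\delta$, then $\|h-k\|\ge t$, and $(h+k)/2$ is admissible in the
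definition of $c((x+y)/2)$. By the parallelogram identity,
\[
\|h\|^2+\|k\|^2=2\Big\|\frac{h+k}2\Big\|^2+\frac{\|h-k\|^2}2
\ge4\delta\,c\Big(\frac{x+y}2\Big)+\frac{t^2}2 .
\]
Taking the infimum over $h$ and $k$ gives
\begin{equation}\label{gap}
c(x)+c(y)-2c\Big(\frac{x+y}2\Big)\ge\frac{t^2}{4\delta}\ge t-\delta
\ge\|x-y\|-3\delta .
\end{equation}
Since $f(y)+\|x-y\|\ge f(x)$, \eqref{gap} yields $f_\delta\ge f-3\delta$. The
choice $y=x$ yields $f_\delta\le f$. Finally,
\[
d(x)=\sup_{y\in X}\Big\{2c\Big(\frac{x+y}2\Big)-c(y)-f(y)\Big\}
\]
is convex and lies between $c-f$ and $c-f+3\delta$. It is therefore bounded on
the same balls as $c$, and so continuous.
\end{proof}

\begin{remark}
Unless $X$ is superreflexive, the radius in Theorem \ref{pos} has the best
possible order. Indeed, rescaling \cite[Theorem 8]{C} gives, for each $r>0$, a
$1$-Lipschitz function whose distance from $c-d$ is at least $r/4$ whenever the
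continuous convex functions $c,d$ are bounded on $rB_X$.
\end{remark}

\begin{corollary}\label{uc}
In Theorem \ref{main},
\textup{(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v)}.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{uc}]
The first implication is Theorem \ref{pos} with $\delta=\eps/3$. Let $f$ be
uniformly continuous and $\eps>0$. By subdividing segments we find $L>0$ with
$|f(x)-f(y)|\le L\|x-y\|+\eps$ for all $x,y$. The function
$x\mapsto\inf_y\{f(y)+L\|x-y\|\}$ is then $L$-Lipschitz and within $\eps$ of $f$.
This gives the second implication. The third is trivial. The last holds because a
continuous convex function has a continuous affine minorant.
\end{proof}

\section{The negative results}

The next theorem completes the proof of Theorem \ref{main}.

\begin{theorem}\label{neg}
A Banach space satisfying condition \textup{(v)} belongs to $\HH$.
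\end{theorem}

The obstruction to approximation will be a nonlinear variant of James' sequences
\cite{J}. Let $0<\theta\le1$, and write throughout $\eta=\theta^2/16$. Let $\UU$ be
a nonempty family of $1$-Lipschitz functions on $X$. A
\emph{$(\theta,\UU)$-ladder of length $K$} is a sequence $z_1,\dots,z_K$ in $B_X$
for which there are $u_0,\dots,u_K\in\UU$ such that
\begin{equation}\label{ladder}
\theta\sum_{t>s}a_t-\eta\ \le\ u_s\Big(\sum_{t=1}^Ka_tz_t\Big)\ \le\
\sum_{t>s}a_t+\eta\qquad(0\le s\le K)
\end{equation}
whenever $a_t\ge0$ and $\sum_t a_t=1$. An initial segment of a ladder is a ladder.

Our first lemma adapts the idea, from the proof of \cite[Theorem 8]{C}, of
separating the even and the odd levels of a tree.

\begin{lemma}\label{test}
Fix $\theta$, $\UU$ and an integer $b\ge4/\theta$. There is a family $\TT$ of
$1$-Lipschitz functions $X\to[0,1]$, with $|\TT|\le\max\{|\UU|,\aleph_0\}$, which
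has the following property. For every $(\theta,\UU)$-ladder $(z_t)$ of length
$b^{2k}$ there is $f\in\TT$ such that
\[
\max_tc(z_t)\ge\inf_{B_X}c+\frac{k\eta}2
\]
whenever $c,d:B_X\to\mathbb R$ are convex and $|f-(c-d)|\le\eta/4$ on $B_X$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{test}]
Let $\TT$ consist of the functions $x\mapsto\min\{1,\dist(U(x),R)\}$, where
$K\in\mathbb N$, $U=(u_0,\dots,u_K)\in\UU^{K+1}$, the set
$R\subset\mathbb Q^{K+1}$ is finite and nonempty, and the distance is that of the
supremum norm.

Take a ladder of length $K=b^{2k}$ and let $U$ be given by \eqref{ladder}. For
$0\le l\le2k$, split $\{1,\dots,K\}$ into $b^l$ intervals of equal length, called
the intervals of level $l$. For such an interval $J$, let $w_J$ be the average of
$(z_t)_{t\in J}$, and let $\tau_s(J)$ be the proportion of elements of $J$ which
exceed $s$. We check that
\begin{equation}\label{sep}
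\|U(w_J)-U(w_{J'})\|_\infty\ge2\eta\qquad(J\ne J').
\end{equation}
If $J$ lies to the left of $J'$, the coordinate $s=\max J$ gives a difference of at
least $\theta-2\eta\ge2\eta$. By symmetry it remains to consider $J\subsetneq J'$,
in which case $|J|\le\theta|J'|/4$. If $\tau_{\max J}(J')\ge\theta/4$, the
coordinate $s=\max J$ gives a difference of at least $\theta^2/4-2\eta=2\eta$.
Otherwise take $s=\min J-1$. Then $\tau_s(J)=1$ and $\tau_s(J')\le\theta/2$, so the
difference is at least $\theta/2-2\eta\ge2\eta$.

For each $J$ of even level choose a rational point within $\eta/2$ of $U(w_J)$. Let
$R$ be the set of these points, and let $f\in\TT$ correspond to $U$ and $R$. By
\eqref{sep}, $f(w_J)\le\eta/2$ at even levels and $f(w_J)\ge3\eta/2$ at odd levels.

Let $c,d$ be as in the statement, and let $c_l,d_l$ be the averages of $c(w_J)$
and $d(w_J)$ over level $l$. By convexity both sequences are nondecreasing. For
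even $l<2k$ we have $c_l-d_l\le3\eta/4$ and $c_{l+1}-d_{l+1}\ge5\eta/4$, whence
$c_{l+1}-c_l\ge\eta/2$. Thus $\max_tc(z_t)\ge c_{2k}\ge c_0+k\eta/2$.
\end{proof}

The second lemma is a uniform boundedness principle. It is the only place where
we construct a function to which (v) is applied.

\begin{lemma}\label{code}
Let $X$ satisfy \textup{(v)} and have uncountable density $\kappa$. Let $\UU_i$
$(i\in I)$ be nonempty families of $1$-Lipschitz functions on $X$, where
$|I|\le\kappa$. Assume that for each $i$ there is an infinite regular cardinal
$\mu_i$ with $|\UU_i|\le\mu_i^+\le\kappa$. Then for each $\theta\in(0,1]$ there is a
convex function $\varphi:B_X\to\mathbb R$ such that, for each $i\in I$ and
$n\in\mathbb N$, the $(\theta,\UU_i)$-ladders contained in $\{\varphi\le n\}$ have
bounded length.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{code}]
By Riesz's lemma and transfinite recursion, choose unit vectors
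$(e_\xi)_{\xi<\kappa}$ with $\dist(e_\xi,\spn\{e_\zeta:\zeta<\xi\})\ge1/2$. For
$\zeta<\xi$ put $p_{\zeta\xi}=(e_\zeta+e_\xi)/4$. These points are at mutual distance
at least $1/8$, as one sees from the largest index in the symmetric difference of
two pairs.

Fix an integer $b\ge4/\theta$, and let $\TT_i$ be given by Lemma \ref{test} for
$\UU_i$. Choose disjoint sets $\Omega_i\subset\kappa$ with $|\Omega_i|=\mu_i^+$. By
Fact \ref{B} we can assign a function $f_{\zeta\xi}\in\TT_i$ to each pair
$\zeta<\xi$ in $\Omega_i$, so that every member of $\TT_i$ occurs on every subset of
$\Omega_i$ of cardinality $\mu_i^+$. For all these pairs and all $i$, define
\[
g\Big(p_{\zeta\xi}+\frac x{32}\Big)=\frac{f_{\zeta\xi}(x)}{32}\qquad(x\in B_X).
\]
The balls involved lie in $B_X$ and are at mutual distance at least $1/16$, and
$0\le g\le1/32$. Hence $g$ is $1$-Lipschitz on their union, and it extends to a
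$1$-Lipschitz function on $X$. Apply (v) to $g$ with $\eps=\eta/128$ to get $c$ and
$d$. Put $\varphi(x)=c(x/16)$.

Fix $i$ and $n$. As $\mu_i^+$ has uncountable cofinality, there is $m\in\mathbb N$
such that $\Omega=\{\xi\in\Omega_i:c(e_\xi)\le m\}$ has cardinality $\mu_i^+$. Let
$(z_t)$ be a $(\theta,\UU_i)$-ladder of length $b^{2k}$ in $\{\varphi\le n\}$. The
function which Lemma \ref{test} associates with it is $f_{\zeta\xi}$ for some
$\zeta<\xi$ in $\Omega$. This function is within $\eta/4$ on $B_X$ of
$x\mapsto32(c-d)(p_{\zeta\xi}+x/32)$. Therefore
\begin{align*}
32\inf_{B_X}c+\frac{k\eta}2
&\le32\max_tc\Big(\frac{e_\zeta}4+\frac{e_\xi}4+\frac12\cdot\frac{z_t}{16}\Big)\\
&\le8c(e_\zeta)+8c(e_\xi)+16\max_t\varphi(z_t)\le16(m+n).
\end{align*}
Since $c$ is bounded below, this bounds $k$ in terms of $i$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
We use induction on the density $\kappa$ of $X$. Separable spaces are Hilbert
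generated, so let $\kappa$ be uncountable. Condition (v) passes to subspaces,
because Lipschitz functions extend. Hence we may assume that
\begin{equation}\label{ih}
\text{every subspace of $X$ of density less than $\kappa$ belongs to $\HH$.}
\end{equation}
Let $\nu$ be the cofinality of $\kappa$. If $\nu=\omega$, countably many such
subspaces have dense union. As a countable union of thin sets is thin, Fact
\ref{A} gives $X\in\HH$. From now on $\nu>\omega$. We need two claims, whose proofs
are given afterwards.

\begin{claim}\label{proj}
There are disjoint thin sets $\Gamma_\beta\subset B_X$ and projections $P_\beta$ on
$X$ with $\|P_\beta\|\le1$ $(\beta<\nu)$ such that:
\begin{enumerate}
\item[(a)] $\Gamma=\bigcup_{\beta<\nu}\Gamma_\beta$ is linearly dense in $X$;
\item[(b)] for $\gamma\in\Gamma_\alpha$, we have $P_\beta\gamma=\gamma$ if
$\alpha<\beta$, and $P_\beta\gamma=0$ if $\alpha\ge\beta$;
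\item[(c)] for each $x\in X$ there is $x^*\in B_{X^*}$ with $x^*(x)=\|x\|$ whose
support $\{\gamma\in\Gamma:x^*(\gamma)\ne0\}$ is countable.
\end{enumerate}
\end{claim}

Fix $0<\eps<1$. Call a finite set $F\subset\Gamma$ \emph{flat} if it meets each
$\Gamma_\beta$ in at most one point and some $x^*\in B_{X^*}$ satisfies $x^*>\eps$ on
$F$.

\begin{claim}\label{flat}
There is a family $\UU$ of at most $\aleph_1$ many $1$-Lipschitz functions on $X$
such that, for every $K\ge1$, the convex hull of each flat set with at least
$(2K)^{2K}$ elements contains an $(\eps/4,\UU)$-ladder of length $K$.
\end{claim}

Apply Lemma \ref{code} to the single family $\UU$, with $\mu=\aleph_0$ and
$\theta=\eps/4$. The sets $\{\varphi\le n\}$ are convex. So by Claim \ref{flat} there
are integers $N_n$ such that every flat subset of $\{\varphi\le n\}$ has at most
$N_n$ elements. Write $\Gamma_\beta=\bigcup_m\Gamma_\beta^m$ as in the definition of
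a thin set, for our $\eps$. The countably many sets
\[
\Gamma^{n,m}=\{\varphi\le n\}\cap\bigcup_{\beta<\nu}\Gamma_\beta^m
\]
cover $\Gamma$. For $x^*\in B_{X^*}$, the set
$\{\gamma\in\Gamma^{n,m}:x^*(\gamma)>\eps\}$ meets at most $N_n$ of the
$\Gamma_\beta$, each in at most $m$ points. Thus $|x^*|>\eps$ at no more than $2mN_n$
points of $\Gamma^{n,m}$. Since $\eps$ was arbitrary, $\Gamma$ is thin. By (a) and
Fact \ref{A}, $X\in\HH$.
\end{proof}

\begin{proof}[Proof of Claim \ref{proj}]
The projections come from a closing-off argument in the tradition of \cite{AL}
and \cite{FMZ}, with Lemma \ref{code} taking the place of weak compactness.

Fix a dense $\mathbb Q$-linear set $Q\subset X$ of cardinality $\kappa$. For
$x\in Q$ choose $j(x)\in B_{X^*}$ with $j(x)(x)=\|x\|$, and $j(0)=0$. For a
$\mathbb Q$-linear set $M\subset Q$, let $N(M)$ be the set of rational absolutely
convex combinations of $j(M)$, and let $\overline N(M)$ be its weak$^*$ closure.
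Call $M$ \emph{good} if no nonzero element of $\overline N(M)$ vanishes on $M$.

A \emph{filtration} is an increasing family $(M_\beta)_{\beta<\nu}$ of
$\mathbb Q$-linear sets of cardinality less than $\kappa$, with union $Q$, such that
$M_\beta=\bigcup_{\alpha<\beta}M_\alpha$ for limit $\beta$. The first three steps
produce a filtration consisting of good sets.

\smallskip
\emph{Step 1: sets which are not good give ladders.}
Let $\varphi:B_X\to\mathbb R$ and $\theta\in(0,1]$. For finite $\Phi\subset N(Q)$ and
$n\in\mathbb N$, choose a point $z(\Phi,n)$ in
\[
\{z\in Q\cap B_X:\ \varphi(z)\le n,\ u(z)>\theta\text{ for all }u\in\Phi\}
\]
whenever this set is nonempty. Say that $M$ is \emph{$(\varphi,\theta)$-closed} if
it contains all the chosen points with $\Phi\subset N(M)$. We show:

\begin{quote}
$(*)$ Let $M$ be $(\varphi,\theta)$-closed and $D\subset N(M)$. Suppose that some
$x^*$ in the weak$^*$ closure of $D$ vanishes on $M$ and has $\|x^*\|>\theta$. Then
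there are $n$ and a countable $D'\subset D$ such that $\{\varphi\le n\}$ contains
$(\theta,D')$-ladders of every length.
\end{quote}

Take $x\in Q\cap B_X$ with $x^*(x)>\theta$, and $n\ge\varphi(x)$. Let $s\ge0$, and
suppose that $z_1,\dots,z_s\in M$ and $u_0,\dots,u_{s-1}\in D$ have been chosen,
these functionals exceeding $\theta$ at $x$. Approximating $x^*$, choose $u_s\in D$
with $u_s(x)>\theta$ and $|u_s(z_t)|\le\eta$ for $t\le s$. The point $x$ shows that
$z_{s+1}=z(\{u_0,\dots,u_s\},n)$ is defined, and $z_{s+1}\in M$. In the end we have
$|u_s(z_t)|\le\eta$ for $t\le s$ and $\theta<u_s(z_t)\le1$ for $t>s$. This gives
\eqref{ladder} for every $K$, and proves $(*)$ with $D'=\{u_s:s\ge0\}$.

\smallskip
\emph{Step 2: singular $\kappa$.}
Write $N(Q)$ as an increasing union of infinite sets $D_i$ $(i<\nu)$ of cardinality
less than $\kappa$. As $|D_i|^{++}<\kappa$, Lemma \ref{code} applies to the families
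$D_i$ with $\mu_i=|D_i|^+$. Let $\varphi_m$ be the function it gives for
$\theta=1/m$.

Take any filtration, and replace each member by the smallest $\mathbb Q$-linear set
containing it which is $(\varphi_m,1/m)$-closed for all $m$. This is closure under
countably many finitary operations, so the result is again a filtration. If one of
its members $M$ were not good, $(*)$ would apply with $D=N(M)$ and some
$\theta=1/m$. Since $\nu$ is regular and uncountable, $D'$ would lie in some $D_i$.
This contradicts the choice of $\varphi_m$.

\smallskip
\emph{Step 3: regular $\kappa$.}
We first check that $B_{X^*}$ is countably tight if $\kappa>\aleph_1$. Otherwise, by
Fact \ref{Cfact}, it contains a free sequence $(x^*_\xi)_{\xi<\omega_1}$. For each
$\xi$, compactness gives a finite subset of $X$ on which no element of the closure
of $\{x^*_\zeta:\zeta<\xi\}$ agrees with an element of the closure of
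$\{x^*_\zeta:\zeta\ge\xi\}$. Let $Y$ be the closed span of these finite sets. The
restrictions $x_\xi^*|_Y$ form a free sequence in $B_{Y^*}$. But $Y\in\HH$ by
\eqref{ih}, which contradicts Facts \ref{A} and \ref{Cfact}.

Now take any filtration $(M_\beta)_{\beta<\kappa}$, and suppose that the set of
$\beta$ for which $M_\beta$ is not good is stationary. Then there are a stationary set
$\Sigma$, a number $\theta\in(0,1)$, and functionals
$x_\beta^*\in\overline N(M_\beta)$ $(\beta\in\Sigma)$ with $x^*_\beta|_{M_\beta}=0$ and
$\|x_\beta^*\|>\theta$. Each $x_\beta^*$ is in the closure of a countable set
$D_\beta\subset N(M_\beta)$. Indeed, if $\kappa=\aleph_1$ then $N(M_\beta)$ is itself
countable, and otherwise we use countable tightness.

Let $\varphi$ be given by Lemma \ref{code} for $\theta$ and the families $D_\beta$
$(\beta\in\Sigma)$. Since $\kappa$ is regular, the $\beta$ for which $M_\beta$ is
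$(\varphi,\theta)$-closed form a closed unbounded set. For such a $\beta$ in $\Sigma$,
statement $(*)$ with $D=D_\beta$ contradicts the choice of $\varphi$. Hence $M_\beta$
is good for all $\beta$ in a closed unbounded set, and reindexing gives a filtration
of good sets.

\smallskip
\emph{Step 4: the projections.}
Fix a filtration $(M_\beta)_{\beta<\nu}$ of good sets. We may assume $M_0=\{0\}$. Let
$E_\beta$ be the closure of $M_\beta$. The restriction map
$\overline N(M_\beta)\to B_{E_\beta^*}$ is onto, because its image is weak$^*$ compact,
absolutely convex and $1$-norming. It is one-to-one, because $M_\beta$ is good and
$\overline N(M_\beta)$ contains half the difference of any two of its elements. Its
inverse $S_\beta$ is thus affine and weak$^*$ continuous, with $S_\beta0=0$.

For $x\in X$, the function $e^*\mapsto(S_\beta e^*)(x)$ extends to a linear functional
on $E_\beta^*$ which is weak$^*$ continuous on the ball. By the Banach--Dieudonn\'e
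theorem it is given by a vector $P_\beta x\in E_\beta$, and $\|P_\beta x\|\le\|x\|$.
This is the unique vector of $E_\beta$ such that
\[
x^*(P_\beta x)=x^*(x)\qquad\text{for all }x^*\in\overline N(M_\beta).
\]
It follows that $P_\beta$ is a linear projection onto $E_\beta$, and that
$P_\alpha P_\beta=P_\beta P_\alpha=P_\alpha$ for $\alpha\le\beta$.

By \eqref{ih} and Fact \ref{A}, the space $(P_{\beta+1}-P_\beta)X$ has a linearly
dense thin subset $\Gamma_\beta$, which we take not to contain $0$. Then (b) holds and
the $\Gamma_\beta$ are disjoint. By transfinite induction,
$\bigcup_{\alpha<\beta}\Gamma_\alpha$ is linearly dense in $E_\beta$. This gives (a).

For (c), let $x\in X$. As $\nu>\omega$, we have $x\in E_\beta$ for some $\beta$. Take
$y^*\in B_{X^*}$ with $y^*(x)=\|x\|$ and put $x^*=y^*P_\beta$. Since each
$\Gamma_\alpha$ is thin, it suffices to show that
\[
\{\alpha<\beta:\ y^*|_{\Gamma_\alpha}\ne0\}
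\]
is countable. If it is not, let $\lambda\le\beta$ be the supremum of its first
$\omega_1$ elements. In $B_{E_\lambda^*}$, the restrictions of $y^*P_\alpha$ converge to
that of $y^*$ as $\alpha\uparrow\lambda$. This ball is countably tight by \eqref{ih},
and $\lambda$ has cofinality $\omega_1$. So for some $\alpha_0<\lambda$, the functional
$y^*|_{E_\lambda}$ is in the closure of
$\{y^*P_\alpha|_{E_\lambda}:\alpha\le\alpha_0\}$. By (b), $y^*$ then vanishes on
$\Gamma_\alpha$ whenever $\alpha_0\le\alpha<\lambda$. This contradicts the choice of
$\lambda$.
\end{proof}

\begin{proof}[Proof of Claim \ref{flat}]
Let $\GG$ be the family of finite subsets of $\Gamma$. Fix a linear order on $\Gamma$
in which $\Gamma_\alpha$ precedes $\Gamma_\beta$ for $\alpha<\beta$. For $G\in\GG$, let
$G|m$ be the set of the first $m$ elements of $G$ (all of $G$ if $m\ge|G|$).

\smallskip
\emph{Step 1: two estimates.}
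Each $G\in\GG$ is contained in a countable set $A(G)\subset\Gamma$ such that
\begin{equation}\label{split}
\|v\|\le\|v+v'\|\qquad
\big(v\in\spn A(G),\ v'\in\spn(\Gamma\setminus A(G))\big).
\end{equation}
To obtain it, start from $G$. For each rational combination of the elements already
present, add the support of a norming functional given by (c). Repeat this $\omega$
times.

Let $F$ be flat and let $w=\sum_{\gamma\in F}w_\gamma\gamma$ with $w_\gamma\ge0$. For
each $F'\subset F$, the norm of $\sum_{\gamma\in F'}w_\gamma\gamma$ is at least
$\eps\sum_{\gamma\in F'}w_\gamma$. Since \eqref{split} implies $\|v'\|\le2\|v+v'\|$, we
get
\begin{equation}\label{est1}
\dist(w,\spn G)\ge\frac\eps2\sum_{\gamma\in F\setminus A(G)}w_\gamma
\qquad(G\in\GG).
\end{equation}
If $m<|F|$, let $\Gamma_\beta$ contain the $(m+1)$-st element of $F$. The operator
$\mathrm{Id}-P_\beta$ has norm at most $2$, vanishes on $F|m$ and fixes the other
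elements of $F$. Hence
\begin{equation}\label{est2}
\dist\big(w,\spn(F|m)\big)\ge\frac\eps2\sum_{\gamma\in F\setminus(F|m)}w_\gamma
\qquad(m\ge0).
\end{equation}

\smallskip
\emph{Step 2: a rank on $\GG$.}
We construct a partition of $\GG$ into countable classes and a function
$\rho:\GG\to\omega_1$ such that, for $G,G'\in\GG$,
\begin{equation}\label{rank}
\begin{gathered}
G'\subset A(G)\ \Longrightarrow\ \rho(G')\le\rho(G),\\
\text{with equality only if $G$ and $G'$ are in the same class.}
\end{gathered}
\end{equation}
Well-order $\GG$ as $(G_\xi)$. Let $\mathcal D_\xi$ be the smallest subfamily of $\GG$
which contains $G_\xi$ and which contains, together with any $G$, all finite subsets
of $A(G)$. It is countable. The classes are the nonempty sets among
$\mathcal C_\xi=\mathcal D_\xi\setminus\bigcup_{\zeta<\xi}\mathcal D_\zeta$. By
recursion, let $\rho$ be constant on $\mathcal C_\xi$, equal to a countable ordinal
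larger than all its values on $\mathcal D_\xi\setminus\mathcal C_\xi$. If
$G\in\mathcal C_\xi$ and $G'\subset A(G)$, then $G'\in\mathcal D_\xi$, and \eqref{rank}
follows. In particular $\rho$ is nondecreasing with respect to inclusion.

Fix a map $\iota:\GG\to\mathbb N$ which is one-to-one on each class. Let $\UU$ consist
of the distance functions to the nonempty sets among
\[
V_\alpha=\bigcup_{\rho(G)\le\alpha}\spn G,\qquad
W_{\alpha,i,m}=\bigcup_{\rho(G)=\alpha,\ \iota(G)=i}\spn(G|m),
\]
where $\alpha<\omega_1$ and $i,m\ge0$ are integers. Then $|\UU|\le\aleph_1$.

\smallskip
\emph{Step 3: the ladders.}
Put $n_r=(2K)^r$, and let $F$ be flat with $|F|\ge n_{2K}$. Choose $F_{2K}\subset F$
of size $n_{2K}$. For $r=2K-1,\dots,0$ in turn, choose $F_r\subset F_{r+1}$ of size
$n_r$ with $\rho(F_r)$ as small as possible. Put $\alpha_r=\rho(F_r)$. Then
$\alpha_0\le\dots\le\alpha_{2K}$, and
\begin{equation}\label{min}
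G'\subset F_{r+1},\quad|G'|\ge n_r\quad\Longrightarrow\quad\rho(G')\ge\alpha_r .
\end{equation}
In each of the two cases below we define $z_1,\dots,z_K$ in the convex hull of $F$ and
$u_0,\dots,u_K\in\UU$. For a convex combination $w=\sum_ta_tz_t$, with
$\tau_s=\sum_{t>s}a_t$, we show that
\begin{equation}\label{goal}
\frac\eps4\,\tau_s\le u_s(w)\le\tau_s .
\end{equation}
This implies \eqref{ladder} with $\theta=\eps/4$.

\smallskip
\emph{Case 1: $\alpha_0<\alpha_1<\dots<\alpha_{2K}$.}
Let $z_t$ be the average of $F_{2t}$, and let $u_s=\dist(\cdot,V_{\alpha_{2s}})$. Since
$\sum_{t\le s}a_tz_t\in\spn F_{2s}\subset V_{\alpha_{2s}}$, the upper bound in
\eqref{goal} holds.

Let $\rho(G)\le\alpha_{2s}$ and $t>s$. By \eqref{rank},
$\rho(F_{2t}\cap A(G))\le\alpha_{2s}<\alpha_{2t-1}$. By \eqref{min},
$|F_{2t}\cap A(G)|<n_{2t-1}\le|F_{2t}|/2$. So the coefficients of $w$ outside $A(G)$
add up to at least $\tau_s/2$, and \eqref{est1} gives the lower bound.

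\smallskip
\emph{Case 2: $\alpha_r=\alpha_{r+1}$ for some $r$.}
Put $F'=F_{r+1}$. Split $F'$ into $K$ consecutive blocks of size $2n_r$, and let $z_t$
be the average of the $t$-th block. Let $u_s$ be the distance to
$W_{\rho(F'),\,\iota(F'),\,2n_rs}$. This set contains $\sum_{t\le s}a_tz_t$, so the
upper bound in \eqref{goal} holds.

Let $\rho(G)=\rho(F')$ and $\iota(G)=\iota(F')$. If $G=F'$, then \eqref{est2} gives
$\dist(w,\spn(G|2n_rs))\ge\eps\tau_s/2$. Suppose now that $G\ne F'$, and put
$G'=F'\cap A(G)$. If $|G'|\ge n_r$, then \eqref{min} gives
$\rho(G')\ge\alpha_r=\rho(F')=\rho(G)$. As $G'$ lies in both $A(F')$ and $A(G)$, it
follows from \eqref{rank} that $G'$, $F'$ and $G$ are in one class. This is impossible,
because $\iota$ is one-to-one on that class. Hence $|G'|<n_r$, and at least half of each
block lies outside $A(G)$. By \eqref{est1},
$\dist(w,\spn G)\ge\eps/4\ge\eps\tau_s/4$. The lower bound in \eqref{goal} follows.
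\end{proof}

Theorem \ref{neg}, and with it Theorem \ref{main}, is now proved. We end with some
consequences.

\begin{corollary}\label{ck}
Let $L$ be a compact Hausdorff space. Every Lipschitz function on $C(L)$ is a limit of
$\Delta$-convex functions, uniformly on bounded sets, if and only if $L$ is uniform
Eberlein.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{ck}]
By \cite{BRW}, $L$ is uniform Eberlein exactly when $B_{C(L)^*}$ is. Apply Fact
\ref{A} and Theorem \ref{main}.
\end{proof}

\begin{example}
Let $X$ be $\ell_1(\omega_1)$, or the reflexive space of Kutzarova and Troyanski
\cite{KT}. The dual ball of the first is not countably tight, and the second has no
equivalent uniformly G\^ateaux smooth norm. So $X\notin\HH$, and some Lipschitz function
on $X$ is at positive uniform distance on $B_X$ from the set of all $\Delta$-convex
functions. Both spaces have equivalent locally uniformly convex norms
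\cite[Ch.~VII]{DGZ}. By \cite[Theorem 1]{C}, that same function is therefore the limit
of a sequence of $\Delta$-convex functions, uniformly on compact sets.
\end{example}

\end{document}
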